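\documentclass[pre,aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Avalanches that remember the load: Exact exponents from mean-field depinning to yielding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Ferrero and Jagla indicate that critical exponents drift continuously when the elastic kernel of a driven manifold is deformed from the fully connected form to the Eshelby form. We determine the avalanche exponents exactly in a mean-field description of that model, where weak spots form a Poisson gas and receive independent kicks drawn from the kernel. For $N$ sites close to stress control, we prove that the size exponent is $3/2$ only up to $S_*=N^{2\theta/(1+2\theta)}$ and equals $\tau=3/2-\theta$ beyond it, with $\theta$ the pseudogap exponent. The mean load between avalanches scales as $N^{-(1+\theta)/(1+2\theta)}$, which differs from the usual extreme-value estimate. For the two-dimensional kernel these exponents follow in closed form along the whole interpolation, and $\tau$ decreases from $3/2$ to $9/8$.
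\end{abstract}

\maketitle

Mean-field theories owe much of their simplicity to a lack of memory. If each event triggers one further event on average, whatever happened before, an avalanche is a critical branching process. Its size $S$ is then distributed as $S^{-\tau}$ with $\tau=3/2$~\cite{Fisher}. The argument is so robust that a different exponent is commonly read as a sign of spatial correlations. However, a system without any spatial structure can still remember how it has been loaded.

Depinning and yielding show the difference well. In both, a quasistatic drive raises the stress by the amount $x_{\min}$ that destabilizes the weakest of $N$ sites, and an avalanche follows. At depinning every event pushes the other sites forward, and the density of distances to instability $x$ is finite at $x=0$. At yielding the kicks have both signs and open a pseudogap, $P(x)\sim x^\theta$~\cite{RMP}. Extreme-value statistics then suggests $\overline{x_{\min}}\sim N^{-\alpha}$ with $\alpha=1/(1+\theta)$~\cite{Karmakar,LinPNAS}. Ferrero and Jagla~\cite{FJ} joined the two problems by a one-parameter family of kernels. They found numerically that the exponents vary smoothly along it, and argued that the whole family is of mean-field type.

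Only part of this picture has analytical support. Mean-field models replace the interaction by independent kicks, which are either Gaussian~\cite{HL} or have the heavy tails of the Eshelby kernel~\cite{LC,LW}. For the latter, Lin and Wyart~\cite{LW} computed $\theta$ and showed that it depends continuously on the ratio of noise to drift. For Gaussian kicks, Jagla~\cite{Jagla} mapped a single avalanche to a random walk whose absorbing wall recedes in response to the last load, and obtained an effective $\tau\simeq1.1$--$1.2$ that decreases slowly with $S$. The extension to heavy tails was listed as pending in Ref.~\cite{RMP}. Parley and Sollich~\cite{PS} developed the Gaussian theory further and measured $\tau<3/2$ for heavy-tailed kicks, but we know of no derivation of that exponent. Simulations have also shown that $\alpha=1/(1+\theta)$ can fail, because $P(x)$ has a size-dependent plateau at small $x$~\cite{Tyukodi,FJplateau}.

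Here we obtain $\tau$ and $\alpha$ exactly in a mean-field model of this kind, keeping the effect of all past loads and making no linear-response approximation. We also compute the noise and the drift generated by the kernel of Ref.~\cite{FJ}. The result is an explicit line of exponents, with no adjustable parameter, that connects mean-field depinning to yielding.

\subsection*{A mean-field model for the interpolating kernel}

The model of Ref.~\cite{FJ} is a field $e_i$ on a periodic lattice of $N=L^d$ sites, with dynamics $\dot e_i=f_i(e_i)+\sum_jG_{ij}e_j+\sigma$. In two dimensions
\begin{equation}
G_{\bf q}=-\varepsilon-(1-\varepsilon)\frac{(q_x^2-q_y^2)^2}{(q_x^2+q_y^2)^2},\qquad G_{{\bf q}=0}=-\kappa_0 ,
\label{kernel}
\end{equation}
where $q_{x}^2$ stands for $2-2\cos q_{x}$, and likewise for $q_y^2$. Mean-field depinning is $\varepsilon=1$, yielding is $\varepsilon=0$, and $\kappa_0\to0$ is the limit of stress control. For parabolic wells of unit curvature centered at $e_{0i}$, equilibrium requires
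\begin{equation}
e_i=\sum_jR({\bf r}_i-{\bf r}_j)\,e_{0j}+\frac{\sigma}{1+\kappa_0},\qquad R_{\bf q}=\frac1{1-G_{\bf q}} .
\end{equation}
When $e_i$ leaves its well the site topples, and $e_{0i}$ advances by a bounded random amount $h>0$ of mean one. Thus a site topples whenever the field it receives from the other sites and from the drive passes the next of a sequence of thresholds. Their mean spacing is $1-R({\bf r}=0)$, which we take as the unit of stress. We call each threshold a weak spot.

Two assumptions define the mean-field model. First, as in Refs.~\cite{LC,LW}, a toppling gives each spot an independent kick $\xi=hR({\bf r})/[1-R(0)]$, with ${\bf r}$ uniform on the lattice and $\xi=0$ if ${\bf r}=0$. Second, the thresholds are Poisson distributed, so that a reservoir of spots at large $x$ takes the place of reinjection. Let $z_n$ be the sum of $n$ independent kicks, with $z_0=0$, and let
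\begin{equation}
U(x)=\Pr(z_n\ge-x\ \text{for all }n).
\end{equation}
The rules are as follows.
\begin{enumerate}
\item Initially the distances $x>0$ form a Poisson gas of density $NU(x)$. This is the stationary state of a gas of bulk density $N$ under kicks alone.
\item In each step $t=1,2,\dots$ one unstable spot topples, and every $x$ in the gas is reduced by its own kick. Spots that reach $x\le0$ leave the gas and wait in a queue to topple.
\item If the queue is empty after step $t$, we call $t$ a \emph{stop}; $t=0$ is also a stop. All distances are then reduced by their minimum $x_{\min}$, which puts one spot in the queue.
\end{enumerate}
The size of an avalanche is the number of steps between consecutive stops.

We need only two properties of the kicks, which we state for a general noise index $1\le\mu\le2$. Put $w(n)=(n/N)^{1/\mu}$, and let $C$ denote constants independent of $N$.
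\begin{itemize}
\item[(A)] $|\xi|\le C$, $\ N\langle|\xi|^\mu\rangle\le C\ln N$, and $N\langle\xi\rangle=1-\kappa$ with $\kappa\to0$.
\item[(B)] Whenever $n\to\infty$ and $n/N\to0$, $z_n/w(n)$ converges in law. For $\mu=1$ the limit is a Cauchy variable of center $v>0$ and width $c>0$. For $\mu>1$ it is a symmetric $\mu$-stable variable.
\end{itemize}
Let $\rho$ be the probability that the limit is negative, and let $\theta=\mu\rho$. Then $\theta=\pi^{-1}\arctan(c/v)$ for $\mu=1$, and $\theta=\mu/2$ otherwise. This is the pseudogap exponent found in Ref.~\cite{LW}, $U(x)\sim x^\theta$. Appendix~\ref{ap:kernel} shows that for $0\le\varepsilon<1$ the kernel (\ref{kernel}) satisfies (A) and (B), with $\mu=1$ and $\kappa$ of order $\kappa_0$.

\subsection*{Results}

We write $X\lesssim Y$ if, for every fixed $\delta>0$, $X\le N^\delta Y$ for large $N$, uniformly in the stated range of parameters. For random quantities this is required with probability tending to one. We write $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim X$. Two sizes appear in the result:
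\begin{equation}
S_*=N^{1-\mu/(2-\mu+2\theta)},\qquad S_\kappa=\min(N,\kappa^{-2}).
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Assume (A), (B) and $0\le\kappa\le N^{-1/2}$. For $\mu=1$ it suffices that $0\le\kappa\le N^{-k}$ with a fixed $k>\theta/(1+2\theta)$. Consider the avalanches started up to step $T$, where $N\le T\le N^C$. Let $Q(S)$ be the fraction of them that are larger than $S$, and $\overline{x_{\min}}$ the mean load that triggers them. Then, for every fixed $\delta>0$ and all $1\le S\le S_\kappa N^{-\delta}$,
\begin{equation}
Q(S)\approx
\begin{cases}
S^{-1/2}, & S\le S_*,\\[2pt]
S^{-1/2}\,(S/S_*)^{\theta/\mu}, & S\ge S_*,
\end{cases}
\qquad\quad
\overline{x_{\min}}\approx N^{-1+\theta/(2-\mu+2\theta)} .
\label{main}
\end{equation}}

The proof occupies Appendices~\ref{ap:reflection}--\ref{ap:count}. The condition on $\kappa$ makes $S_\kappa/S_*$ grow as a power of $N$, so the second regime is always present. The run may contain any polynomial number of topplings per site, so the result is not a transient of the initial state.

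Define $\tau$ by $Q(S)\sim S^{1-\tau}$ above $S_*$. In the elastic case $\mu=1$ we obtain
\begin{equation}
\tau=\frac32-\theta,\qquad \alpha=\frac{1+\theta}{1+2\theta},\qquad S_*=N^{2\theta/(1+2\theta)} .
\label{exponents}
\end{equation}
For the kernel (\ref{kernel}), the integrals that give $c$ and $v$ can be evaluated exactly (Appendix~\ref{ap:kernel}), and
\begin{equation}
\cot\pi\theta=\frac{\sqrt{2(1+\varepsilon)}}{1-\varepsilon}-1 .
\label{theta}
\end{equation}
Equations (\ref{exponents}) and (\ref{theta}) prove, for the mean-field model, that $\theta$, $\tau$ and $\alpha$ are smooth and strictly monotonic functions of $\varepsilon$. Table~\ref{tab} lists some values. Near depinning $\tau\simeq3/2-(1-\varepsilon)/(2\pi)$, so an arbitrarily weak Eshelby term changes the exponent. At $\varepsilon=0$ we have $\cot\pi\theta=\sqrt2-1$, and all the exponents are rational.

\begin{table}[h]
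\caption{Mean-field exponents for the two-dimensional kernel. The first row is the classical depinning result.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\varepsilon$ & $\theta$ & $\tau$ & $\alpha$ & $\ln S_*/\ln N$\\
\hline
1 & 0 & 3/2 & 1 & 0\\
0.75 & 0.049 & 1.451 & 0.956 & 0.089\\
0.5 & 0.123 & 1.377 & 0.901 & 0.197\\
0.25 & 0.234 & 1.266 & 0.841 & 0.319\\
0 & 3/8 & 9/8 & 11/14 & 3/7
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Why does the exponent change?--}
The proof rests on the following picture. The length of the queue is a random walk, and loading keeps it from becoming negative. At depinning, a load $\Delta$ releases about $N\Delta$ spots at once and has no later effect. With a pseudogap it releases few spots at once, but it leaves the gas closer to instability. After $n$ steps it has released about $N\Delta\,(n/N)^\rho$ additional spots. To compensate a fluctuation $n^{1/2}$ of the queue, the drive therefore supplies a load proportional to $n^{1/2-\rho}$. Load is supplied only at stops, so the stops should form a set of dimension $1/2-\rho$. The gaps of such a set have exponent $\tau=3/2-\rho$, by the argument used for the zeros of fractional Brownian motion~\cite{DingYang}. For $n<S_*$ the load exceeds the displacement $w(n)$ due to the kicks. It then fills the pseudogap, and the depinning exponent returns.

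{\it The load between avalanches--}
For $\mu=1$ and $\theta>0$, the exponent $\alpha$ in Eq.~(\ref{exponents}) is strictly larger than $1/(1+\theta)$. Stops come in clusters, and a typical stop finds the pseudogap already filled by the preceding loads. This is in line with the plateaus reported in Refs.~\cite{Tyukodi,FJplateau}. In the present model, fitting $\overline{x_{\min}}$ to the extreme-value law would return $\theta/(1+\theta)$ in place of $\theta$.

{\it Other noises and higher dimensions--}
For $1<\mu\le2$ the theorem gives $\tau=1$, $\alpha=1-\mu/4$ and $S_*=N^{1-\mu/2}$. For Gaussian noise the $3/2$ regime disappears, and $\tau=1$ is consistent with the slowly decreasing exponent of Ref.~\cite{Jagla}. For elastic kernels in $d\ge3$, Eq.~(\ref{exponents}) holds with $c$ and $v$ given by Eq.~(\ref{cv}), provided that $v>0$. This is always so near $\varepsilon=1$.

{\it Comparison with simulations--}
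For $\varepsilon=0$ and $N=512^2$, Ref.~\cite{FJ} reports $\tau\simeq1.35$; at that size $N^{3/7}$ is about $200$. In a mean-field model with $\mu=1$ and $\theta\simeq0.25$, Ref.~\cite{PS} reports $\tau\simeq1.39$. Both values lie between $3/2-\theta$ and $3/2$, as a slope fitted across $S_*$ would. This is not a quantitative test, since those runs were not designed to reach small $\kappa$. Moreover, the two-dimensional lattice gives $\alpha\simeq2/3$ at $\varepsilon=0$~\cite{FJ}, against $11/14$ here. Correlations between kicks evidently matter in that case, as was already noted for $\theta$~\cite{LW}.

\subsection*{Conclusions}

We have solved for the avalanche exponents of a mean-field model with heavy-tailed mechanical noise under uniform quasistatic loading. The main result is the relation $\tau=3/2-\theta$, together with the size $S_*$ above which it holds. It shows that a continuously varying avalanche exponent needs no spatial correlations: the delayed response to past loads is enough. It also predicts that lowering $\kappa$ at fixed $N$ exposes the smaller exponent, whereas raising $N$ at fixed $S$ restores $3/2$.

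The theorem concerns the mean-field model and not the lattice dynamics itself. It fixes powers of $N$, but not prefactors or logarithms, and it does not cover the cutoff or $\kappa$ of order one. Nor does it address the flow exponent $\beta$. Independent kicks with $\mu=1$ are known to give $\beta=1$ up to logarithms~\cite{LW18}, so the variation of $\beta$ found in Ref.~\cite{FJ} remains to be explained.

\appendix

\section{Reduction to a reflection problem}\label{ap:reflection}

Let $H_t$ be the total load applied up to and including step $t$, with $H_t=0$ for $t<0$, and let $\Delta H_t=H_t-H_{t-1}$. We first regard $H$ as a prescribed nondecreasing function.

Let $y_u$, $u\in\mathbb Z$, be a two-sided walk with steps $\xi$ and $y_0=0$. A spot that starts at $x$ has left the gas by step $t$ if $x\le\max_{0\le u\le t}(y_u+H_u)$. Also, $U(x)=\Pr(\max_{u\le0}y_u\le x)$. Integrating over $x$, the mean number of spots that have left is
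\begin{equation}
\Lambda_t=N\Big\langle\max_{u\le t}(y_u+H_u)-\max_{u\le0}y_u\Big\rangle=(1-\kappa)t+F_t ,
\end{equation}
where, after reversing time,
\begin{equation}
F_t=N\Big\langle\max_{n\ge0}(H_{t-n}-z_n)-\max_{n\ge0}(-z_n)\Big\rangle .
\label{F}
\end{equation}
The function $F_t$ is nondecreasing in $t$, and $0\le F_t\le NH_t$.

The spots, each marked with its whole sequence of kicks, form a Poisson process. The dynamics explores a growing region of this process, of mean content $\Lambda_t$. Each extension of the region is determined by the numbers of spots already found, so the unexplored part remains Poisson. The same property is used in aggregation models~\cite{Sly}, and a Poisson description of the queue appears in Ref.~\cite{Jagla}. We may therefore take the number of spots found to be the number of points $\Gamma_1<\Gamma_2<\cdots$ of a unit Poisson process that lie in $[0,\Lambda_t]$.

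The queue is nonempty after step $t$ exactly when $\Lambda_t\ge\Gamma_{t+1}$. If it is empty, $H_t$ is raised until equality holds. With $b_t=\Gamma_{t+1}-(1-\kappa)t$, and $b_t=0$ for $t<0$, the dynamics becomes
\begin{equation}
F_t\ge b_t\ \text{ for all }t,\qquad F_t=b_t\ \text{ at stops},\qquad \Delta H_t=0\ \text{ elsewhere}.
\label{reflect}
\end{equation}
For $\varepsilon=1$ the kicks are nonnegative and $F_t=NH_t$. The stops are then the records of the random walk $b$, which gives the classical $\tau=3/2$.

From now on, averages over $z$ are taken with $H$ frozen. Let $a_t$ and $a$ be the smallest indices $n$ that attain the first and the second maximum in Eq.~(\ref{F}), and let $K(n)=\Pr(a<n)$. Since $H$ is nondecreasing, $a_t\le a$. For $s<t$, using the maximizer at one time as a trial value at the other gives
\begin{equation}
N\langle H_{t-a_s}-H_{s-a_s}\rangle\le F_t-F_s\le N\langle H_{t-a_t}-H_{s-a_t}\rangle .
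\end{equation}
The difference averaged on the left is at least $\max(H_{t-a}-H_s,0)$. Hence
\begin{align}
F_t-F_s&\ge N\sum_{s<u\le t}K(t-u+1)\,\Delta H_u ,\label{lower}\\
F_t-F_s&\le N\sum_{u\le t}\Pr(s-u<a_t\le t-u)\,\Delta H_u .\label{upper}
\end{align}

\section{Estimates for a single walk}\label{ap:walk}

This appendix uses only (A) and (B), and $\kappa$ may have either sign. Here and below we omit rounding to integers. Let $\omega_n=\max_{j,k\le n}|z_j-z_k|$. Then
\begin{equation}
\langle\omega_n^\mu\rangle\lesssim n/N\quad(n\le N),\qquad \Pr(z_n<0)\le e^{-n/(CN\ln N)} .
\label{moments}
\end{equation}
For $\mu=1$ the first bound is the triangle inequality. For $\mu>1$ it follows from Doob's inequality and from $\langle|\sum_iX_i|^\mu\rangle\le2\sum_i\langle|X_i|^\mu\rangle$ for independent centered $X_i$~\cite{BE}. The second bound is Bernstein's inequality. Summing it shows that $\Pr(a>N\ln^3N)$ is smaller than any power of $1/N$.

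\medskip
\noindent{\bf Lemma.} {\it Let $V_n(x)=\Pr(z_j\le x\text{ for all }j\le n)$. For $1\le n\le N$ and $x\ge w(1)$,}
\begin{equation}
K(n)\gtrsim(n/N)^\rho,\qquad U(x)\approx\min(x,1)^\theta,\qquad V_n(x)\lesssim[x/w(n)]^{\mu-\theta} .
\end{equation}

\noindent{\it Proof.} Let $p_n=\Pr(z_1,\dots,z_n<0)$ and $q_n=\Pr(z_1,\dots,z_n\ge0)$. The Sparre Andersen identities~\cite{Feller} state that
\begin{equation}
\sum_{n\ge0}p_ns^n=\exp\sum_{n\ge1}\frac{s^n}n\Pr(z_n<0),\qquad
\sum_{n\ge0}q_ns^n=\exp\sum_{n\ge1}\frac{s^n}n\Pr(z_n\ge0).
\end{equation}
By (B), $\sum_{j\le n}\Pr(z_j<0)/j=\rho\ln n+o(\ln N)$ uniformly for $n\le N$. By Eq.~(\ref{moments}), the terms with $j>N$ add only $O(\ln\ln N)$. Therefore
\begin{equation}
q_\infty\approx N^{-\rho},\qquad \sum_jp_je^{-j/n}\approx n^\rho,\qquad \sum_jq_je^{-j/n}\approx n^{1-\rho}.
\end{equation}
As $p_j$ is nonincreasing, $p_n\lesssim n^{\rho-1}$ for $n\le N$.

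Now let $N^\delta\le k\le N^{1-\delta}$, and $k'=kN^{\delta'}$ with $0<\delta'\le\delta$. Splitting the sum with $n=k'$ at $j=k$ gives $k'^\rho\lesssim k^\rho+k'p_k$. The first term on the right is negligible and $\delta'$ is arbitrary, so $p_k\approx k^{\rho-1}$. In the same way $q_k\approx k^{-\rho}$. It is enough to prove the lemma for $K(k)$ and for $x=w(k)$, with $k$ in this range. The remaining values follow from monotonicity and from $K,U\ge q_\infty$, at a cost $N^{O(\delta)}$ with $\delta$ arbitrary.

Splitting the walk at its first minimum gives $\Pr(a=j)=p_jq_\infty$. Thus $K(k)\ge kp_kq_\infty\approx(k/N)^\rho$.

For the other bounds we use Harris' inequality~\cite{Harris}: two events that are both increasing, or both decreasing, in independent variables are positively correlated. Splitting the walk at step $k$, it gives
\begin{equation}
q_\infty\ge q_k\Pr(z_k\ge x)\,U(x),\qquad p_n\ge p_{n+k}\ge p_k\Pr(z_k<-x)\,V_n(x).
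\end{equation}
By (B), the two probabilities involving $z_k$ are bounded away from zero. This proves the upper bounds on $U$ and $V_n$. Finally, put $j=kN^{-\delta'}$. The events $a<j$ and $\min_{i\le j}z_i\ge-x$ are increasing, and together they imply $\min_iz_i\ge-x$. The second has probability tending to one, by Eq.~(\ref{moments}). So $U(x)\ge K(j)/2$, which proves the lower bound. $\square$

\section{Proof of the theorem}\label{ap:count}

Define the load scale
\begin{equation}
m(S)=N^{-1/2}(S/N)^{1/2-\rho},\qquad\text{so that}\qquad \frac{m(S)}{w(S)}=\Big(\frac{S_*}S\Big)^{1/\mu-1/2+\rho}.
\label{m}
\end{equation}
The function $m$ is nondecreasing, and the last exponent is at least $1/2$.

For each $S$, cover the stops by \emph{blocks} $[t_j,t_j+S]$, where $t_1=0$ and $t_{j+1}$ is the first stop after $t_j+S$. Let $B(S)$ be the number of blocks with $t_j\le T$. Call a block \emph{good} if $b_{t_j+S}-b_{t_j}\ge S^{1/2}$. By Eq.~(\ref{reflect}), $F$ grows by at least $S^{1/2}$ across a good block.

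The walk $b$ has independent increments with mean $\kappa$, unit variance and exponential tails. With probability tending to one, it has the following three properties.
\begin{itemize}
\item[(i)] $b_t-b_s\lesssim(t-s)^{1/2}+\kappa(t-s)$ for all $s<t\le T$. This follows from Bernstein's inequality and a union bound.
\item[(ii)] $\max_{t\le N}b_t\gtrsim N^{1/2}$, by the invariance principle. Since $NH_T\ge F_t\ge b_t$, this gives $H_T\gtrsim m(N)$.
\item[(iii)] For all $S\le N$, any run of at least $\ln^2N$ consecutive blocks starting in $[0,T]$ contains a fixed positive fraction of good ones. Indeed, the $t_j$ are stopping times for $b$. The blocks are therefore good independently, with a probability bounded below uniformly in $S$ by the central limit theorem. A Chernoff bound and a union bound apply.
\end{itemize}
The rest of the proof is deterministic.

{\it Step 1: A window cannot hold much load--}
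Consider a window of $S\le N$ steps that ends no later than $T$, and let $t$ be its last stop. For $n=1,2,4,\dots\le S$, use Eq.~(\ref{lower}) with $s=t-2n$, then Eq.~(\ref{reflect}) and (i):
\begin{equation}
NK(n)\sum_{n\le t-u+1<2n}\Delta H_u\le F_t-F_s\le b_t-b_s\lesssim n^{1/2}+\kappa n .
\end{equation}
Applying the lemma and summing over the $O(\ln N)$ values of $n$ gives
\begin{equation}
\text{load in the window}\ \lesssim\ m(S)\,(1+\kappa S^{1/2}).
\label{window}
\end{equation}
The blocks contain all the load. Hence $B(S)\gtrsim H_T/m(S)$ for $S\le S_\kappa$.

{\it Step 2: Comparison of block sizes--}
Let $S\le S'\le S_\kappa$. Between two stops up to $T$ in the same $S'$-block, $F$ grows by $\lesssim S'^{1/2}$, by Eq.~(\ref{reflect}) and (i). Each good $S$-block between them contributes at least $S^{1/2}$ to that growth. By (iii),
\begin{equation}
B(S)\lesssim(S'/S)^{1/2}B(S') .
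\label{compare}
\end{equation}

{\it Step 3: Old loads act smoothly--}
Fix a small $\delta>0$, and let $S_*N^\delta\le S\le S_\kappa N^{-\delta}$. Then $m(S)\le N^{-\delta/2}w(S)$, by Eq.~(\ref{m}). With $\eta=N^{-\delta/4}$, it follows that
\begin{equation}
H_t-H_{t-n}\le w(S)+\eta n/N\qquad\text{for all }n\ge0,\ t\le T .
\label{slope}
\end{equation}
For $\mu=1$ this comes from Eq.~(\ref{window}) applied to windows of length $S$. For $\mu>1$ we use windows of length $N$, noting that $m=N^{-1/2}$ is constant and $S_\kappa=N$.

Suppose that $r\le a_t\le r+S$, and let $\omega$ be the oscillation of $z$ on $[r,r+S]$. Because $a_t$ is a maximizer, $z_j-z_{a_t}\ge H_{t-j}-H_{t-a_t}$ for every $j$. For $j\le r$ the right side is nonnegative, and for $j\ge r+S$ it is bounded by Eq.~(\ref{slope}). Since $S/N\le w(S)$, we obtain, with $x=\omega+2w(S)$,
\begin{equation}
z_r-z_j\le x\quad(j\le r),\qquad z_j-z_{r+S}+\eta\,\frac{j-r-S}N\ge-x\quad(j\ge r+S).
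\end{equation}
The parts of the walk before, inside and after $[r,r+S]$ are independent. Given $\omega$, these two events have probabilities $V_r(x)$ and $\tilde U(x)$, where $\tilde U$ refers to the kicks $\xi+\eta/N$. Those kicks satisfy (A) and (B) with the same $\rho$, so $\tilde U(x)\lesssim x^\theta$.

Put $\hat r=\min(\max(r,S),N)$. Then $V_r(x)\lesssim[x/w(\hat r)]^{\mu-\theta}$. This is trivial for $r\le S$, and follows from the lemma and monotonicity in $r$ otherwise. The two powers of $x$ add up to $\mu$, so Eq.~(\ref{moments}) gives
\begin{equation}
\Pr(r\le a_t\le r+S)\lesssim\langle x^\mu\rangle\,w(\hat r)^{\theta-\mu}\lesssim\frac SN\Big(\frac{\hat r}N\Big)^{\rho-1}.
\end{equation}

We insert this in Eq.~(\ref{upper}) with $s=t-S$, and sort the loads by their age $t-u$. Let $S'=SN^\delta$.
\begin{itemize}
\item A load of age less than $S'$ has weight $\lesssim N(S/N)^\rho=S^{1/2}/m(S)$.
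\item By Eq.~(\ref{window}), the loads of age between $n$ and $2n$, with $S'\le n\le N$, contribute $\lesssim S(n/N)^{\rho-1}m(n)(1+\kappa n^{1/2})=S(n^{-1/2}+\kappa)$.
\item The loads of age between $N$ and $2N\ln^3N$ contribute $\lesssim S(N^{-1/2}+\kappa)$.
\item Older loads are negligible, because $a_t\le a$ and $H_T$ is at most a power of $N$.
\end{itemize}
As $\kappa\le S'^{-1/2}$, we conclude that for $t\le T$
\begin{equation}
F_t-F_{t-S}\lesssim S^{1/2}\Big[\frac{H_t-H_{t-S'}}{m(S)}+N^{-\delta/2}\Big].
\label{smooth}
\end{equation}

{\it Step 4: Blocks larger than $S_*$--}
Let $t\le T$ be the right end of a good block. The left side of Eq.~(\ref{smooth}) is at least $S^{1/2}$, so $H_t-H_{t-S'}\gtrsim m(S)$. Each load belongs to at most $N^\delta+1$ of these intervals, and only the last block can end after $T$. By (iii), $B(S)\lesssim1+N^\delta H_T/m(S)$, and (ii) lets us drop the first term. Equation~(\ref{compare}) extends the bound down to $S_*$ at a cost $N^{\delta/2}$. The $\delta$ used in this argument can be made arbitrarily small. Together with Step 1, we get, for any fixed $\delta$,
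\begin{equation}
B(S)\approx H_T/m(S),\qquad S_*\le S\le S_\kappa N^{-\delta}.
\label{large}
\end{equation}

{\it Step 5: Blocks smaller than $S_*$--}
Let $M$ be the number of stops in $[0,T]$, and let
\begin{equation}
x_*=m(S_*)S_*^{-1/2}=\frac1{N\,w(S_*)^\theta}=N^{-1+\theta/(2-\mu+2\theta)} .
\end{equation}
For $S\le S_*$, Eqs.~(\ref{compare}) and (\ref{large}) give
\begin{equation}
M\le2B(1)\lesssim S^{1/2}B(S)\lesssim S_*^{1/2}B(S_*)\approx H_T/x_* .
\label{chain}
\end{equation}
We now show that $M\gtrsim H_T/x_*$, so that all these quantities are equivalent. For $\mu=2$ this is immediate, since $S_*=1$ and $M\ge B(1)$. For $\mu<2$ put $\gamma=1/\mu-1/2$, $\ell=S_*N^{-\delta}$ and $A=N^{\gamma\delta/2}$. Call a stop $t$ \emph{steep} if $H_t-H_{t-n}\ge Aw(n)$ for all $1\le n\le\ell$.

Every other stop is the right end of an interval $(t-n,t]$ with $n\le\ell$ and load less than $Aw(n)$. Working backward from $T$, choose disjoint intervals of this type that cover all the nonsteep stops. Those with $k\le n<2k$ have right ends at least $k$ apart, so there are at most $2B(k)$ of them. By Eq.~(\ref{chain}) and $m(S_*)=w(S_*)$, their total load is
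\begin{equation}
\lesssim A\sum_{k=1,2,4,\dots\le\ell}w(k)B(k)\lesssim A\,(\ell/S_*)^\gamma H_T=N^{-\gamma\delta/2}H_T .
\end{equation}
The steep stops therefore carry at least half of $H_T$.

Consider the second half of the load applied at a steep stop $t$. During it, the current load exceeds $H_{t-n}$ by at least $\frac12Aw(\min(n,\ell))$ for all $n\ge1$. The derivative of Eq.~(\ref{F}) with respect to the current load is $N$ times the probability that $n=0$ is a maximizer. By Harris' inequality, it is at least
\begin{equation}
N\Pr\big(z_n\ge-\tfrac12Aw(n)\text{ for all }n\le\ell\big)\,U(w(\ell))\gtrsim Nw(\ell)^\theta .
\end{equation}
Here the first probability tends to one, by Eq.~(\ref{moments}) and Markov's inequality on dyadic ranges of $n$. Before loading, $F_t$ is at least $F_{t-1}\ge b_{t-1}$. The whole load thus raises it by at most $b_t-b_{t-1}\lesssim1$. It follows that $\Delta H_t\lesssim1/[Nw(\ell)^\theta]=N^{\rho\delta}x_*$ at steep stops, and hence $M\gtrsim N^{-\rho\delta}H_T/x_*$. Since $\delta$ is arbitrary,
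\begin{equation}
\overline{x_{\min}}=H_T/M\approx x_*,\qquad B(S)\approx MS^{-1/2}\quad(S\le S_*).
\label{small}
\end{equation}

{\it Step 6: From blocks to avalanches--}
Let $S\le S_\kappa N^{-\delta}$, and let $M_S=MQ(S)$ be the number of avalanches larger than $S$. At most one of them starts in each block, so $M_S\le B(S)$.

The remaining avalanches have total size at most $2SB(S)$. By Eq.~(\ref{compare}) and $B(S_\kappa)\le2T/S_\kappa$, this is $\lesssim TN^{-\delta/2}$. They cannot fill the run, so $M_S\ge1$. Now take $S'=SN^{\delta'}$ with $0<\delta'<\delta$. The stretch between the starts of two consecutive $S'$-blocks is longer than $S'$. It either contains an avalanche larger than $S$ or is filled by smaller ones. Thus
\begin{equation}
B(S')\le1+M_S+2(S/S')B(S).
\end{equation}
By Eq.~(\ref{compare}), the last term is $\lesssim N^{-\delta'/2}B(S')$. Therefore $M_S\gtrsim B(S')\gtrsim N^{-\delta'/2}B(S)$. Since $\delta'$ is arbitrary, $Q(S)\approx B(S)/M$. Equations (\ref{large}) and (\ref{small}) now give Eq.~(\ref{main}). $\square$

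\section{Noise and drift of the elastic kernel}\label{ap:kernel}

The function $R_{\bf q}$ is smooth away from ${\bf q}=0$. As ${\bf q}\to0$ it tends to a function of the direction alone, whose angular average we call $\bar R$. The Fourier transform of such a function satisfies $|R({\bf r})|\le Cr^{-d}$. For $1\ll r\ll L$ it behaves as $g(\hat{\bf r})/r^d$, where $g$ has zero angular average. Together with $\sum_{\bf r}R({\bf r})=1/(1+\kappa_0)$, this gives (A), with $\mu=1$ and $\kappa=\kappa_0/[(1+\kappa_0)(1-R(0))]$.

To check (B), we set $h=1$ for the moment and drop the factor $1-R(0)$, which rescales $c$ and $v$ alike. Put $\ell^d=N/n$, so that $1\ll\ell\ll L$. Let $\chi$ be a smooth radial function of compact support, equal to one near the origin, and write $\chi_{\bf r}=\chi(r/\ell)$. Up to vanishing terms, $\ln\langle e^{ikz_nN/n}\rangle$ equals
\begin{equation}
\ell^{-d}\sum_{{\bf r}\ne0}\big[e^{ik\ell^dR}-1\big]
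=ik\sum_{\bf r}(1-\chi_{\bf r})R+\ell^{-d}\sum_{{\bf r}\ne0}\big[e^{ik\ell^dR}-1-ik\ell^dR\,(1-\chi_{\bf r})\big].
\end{equation}
By Parseval's identity $\sum_{\bf r}\chi_{\bf r}R\to\bar R$, so the first term tends to $ik(1-\bar R)$. The last summand is bounded by $C\min(1,(\ell/r)^{2d})$, so that sum converges to an integral. With $(\ell/r)^d$ as the variable, its radial part is
\begin{equation}
\frac1d\Big[-\frac\pi2|kg|-ikg\ln|kg|+iC_\chi kg\Big],
\end{equation}
where $C_\chi$ depends only on $\chi$. The terms in $\ln|k|$ and $C_\chi$ vanish on angular integration. The limit is $ikv-c|k|$, with
\begin{equation}
c=\frac\pi{2d}\int|g|\,d\Omega,\qquad v=1-\bar R-\frac1d\int g\ln|g|\,d\Omega .
\label{cv}
\end{equation}
Restoring $h>0$ multiplies the limit by $\langle h\rangle=1$. This establishes (B) whenever $v>0$.

In two dimensions, at small ${\bf q}$ with polar angle $\phi$,
\begin{equation}
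R_{\bf q}=\frac1{1+\varepsilon+(1-\varepsilon)\cos^22\phi}=\bar R\Big[1+2\sum_{j\ge1}(-\lambda)^j\cos4j\phi\Big],
\end{equation}
where
\begin{equation}
\bar R=\frac1{\sqrt{2(1+\varepsilon)}},\qquad \lambda=\frac{\sqrt2-\sqrt{1+\varepsilon}}{\sqrt2+\sqrt{1+\varepsilon}} .
\end{equation}
The transform of $\cos4j\phi$ is $2j\cos(4j\varphi)/(\pi r^2)$, with $\varphi$ the polar angle of ${\bf r}$. Hence $g=(4\bar R/\pi)f(4\varphi)$, where
\begin{equation}
f(\psi)=\sum_{j\ge1}j(-\lambda)^j\cos j\psi
=\frac d{d\psi}\,\frac{-\lambda\sin\psi}{1+2\lambda\cos\psi+\lambda^2}
=-\frac{\lambda(1+\lambda^2)(\cos\psi-\cos\psi_0)}{(1+2\lambda\cos\psi+\lambda^2)^2}
\end{equation}
and $\cos\psi_0=-2\lambda/(1+\lambda^2)$. The primitive in the second form has extreme values $\pm\lambda/(1-\lambda^2)$, so $\int_0^{2\pi}|f|\,d\psi=4\lambda/(1-\lambda^2)$. The third form gives the Fourier series
\begin{equation}
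\ln|f|=\text{const}+\sum_{j\ge1}\frac{4(-\lambda)^j-2\cos j\psi_0}j\cos j\psi .
\end{equation}
Since $\sum_{j\ge1}(-\lambda)^j\cos j\psi_0=\lambda^2/(1-\lambda^2)$, we find $\int_0^{2\pi}f\ln|f|\,d\psi=2\pi\lambda^2/(1-\lambda^2)$. Equation~(\ref{cv}) becomes
\begin{equation}
c=\frac{4\bar R\lambda}{1-\lambda^2}=\frac{1-\varepsilon}{2(1+\varepsilon)},\qquad v=1-\bar R-\lambda c=\bar R-c .
\end{equation}
Both are positive for $0\le\varepsilon<1$, and $\cot\pi\theta=v/c$ is Eq.~(\ref{theta}).

\begin{thebibliography}{99}
\bibitem{Fisher} D. S. Fisher, Phys. Rep. {\bf 301}, 113 (1998).
\bibitem{RMP} A. Nicolas, E. E. Ferrero, K. Martens, and J.-L. Barrat, Rev. Mod. Phys. {\bf 90}, 045006 (2018).
\bibitem{Karmakar} S. Karmakar, E. Lerner, and I. Procaccia, Phys. Rev. E {\bf 82}, 055103 (2010).
\bibitem{LinPNAS} J. Lin, E. Lerner, A. Rosso, and M. Wyart, Proc. Natl. Acad. Sci. USA {\bf 111}, 14382 (2014).
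\bibitem{FJ} E. E. Ferrero and E. A. Jagla, {\it Elastic interfaces on disordered substrates: From mean-field depinning to yielding}, arXiv:1905.08771.
\bibitem{HL} P. H\'ebraud and F. Lequeux, Phys. Rev. Lett. {\bf 81}, 2934 (1998).
\bibitem{LC} A. Lema\^{\i}tre and C. Caroli, arXiv:0705.3122.
\bibitem{LW} J. Lin and M. Wyart, Phys. Rev. X {\bf 6}, 011005 (2016).
\bibitem{Jagla} E. A. Jagla, Phys. Rev. E {\bf 92}, 042135 (2015).
\bibitem{PS} J. T. Parley and P. Sollich, {\it Ductile and brittle yielding of athermal amorphous solids: a mean-field paradigm beyond the random field Ising model}, arXiv:2310.07843; see Appendix G for $\mu=1$.
\bibitem{Tyukodi} B. Tyukodi, D. Vandembroucq, and C. E. Maloney, {\it Avalanches, thresholds, and diffusion in meso-scale amorphous plasticity}, arXiv:1905.07388.
\bibitem{FJplateau} E. E. Ferrero and E. A. Jagla, {\it Properties of the density of shear transformations in driven amorphous solids}, arXiv:2009.08519.
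\bibitem{DingYang} M. Ding and W. Yang, Phys. Rev. E {\bf 52}, 207 (1995).
\bibitem{LW18} J. Lin and M. Wyart, Phys. Rev. E {\bf 97}, 012603 (2018).
\bibitem{Sly} A. Sly, {\it On one-dimensional multi-particle diffusion limited aggregation}, arXiv:1609.08107.
\bibitem{BE} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. {\bf 36}, 299 (1965).
\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. XII.7.
\bibitem{Harris} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).
\end{thebibliography}

\end{document}
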